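\documentclass[11pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\s}{\mathbf}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}

\title[Bellman functions and a Gaussian test function]{A short proof of the Brascamp--Lieb inequality for Bellman functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg found the sharp bound for
$\int_{\R^k}B(u_1(\La a_1,x\Ra),\dots,u_n(\La a_n,x\Ra))\,dx$, and its cases of equality, when $B$ is homogeneous and satisfies a modified concavity condition. We prove their theorem by pairing the heat flow with one Gaussian test function. No decay estimates are needed, and their integrability assumption can be dropped. The same computation evaluates the bound in closed form and reduces their uniqueness results to linear algebra.
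\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brascamp--Lieb inequality}
Young's inequality bounds $\|f*g\|_r$ by $\|f\|_p\|g\|_q$ when $p,q,r\ge1$ and $\frac1p+\frac1q=1+\frac1r$. Its best constant is due to Beckner \cite{Be} and to Brascamp and Lieb \cite{BL}. The latter authors treated, more generally, vectors $a_1,\dots,a_n\in\R^k$ and exponents $p_j\ge1$ with $\sum 1/p_j=k$. They showed that the best constant in
\begin{equation}\label{bl}
\int_{\R^k}\prod_{j=1}^n u_j^{1/p_j}(\La a_j,x\Ra)\,dx\le K\prod_{j=1}^n\Big(\int_\R u_j\Big)^{1/p_j},\qquad u_j\ge0,
\end{equation}
can be computed on centered Gaussians. Barthe \cite{Ba} described when it is finite. Heat flow proofs were given by Carlen, Lieb and Loss \cite{CLL} and, in general rank, by Bennett, Carbery, Christ and Tao \cite{BCCT}.

The integrand in \eqref{bl} is built from \emph{Young's function} $y_1^{1/p_1}\cdots y_n^{1/p_n}$. Ivanisvili and Volberg \cite{IV} asked what can take its place.

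\begin{question}
For which $B$ can one bound $\int_{\R^k}B(u_1(\La a_1,x\Ra),\dots,u_n(\La a_n,x\Ra))\,dx$ sharply, knowing only the numbers $\int_\R u_j$?
\end{question}

Their main theorem \cite[Theorem 1]{IV} does this for $k$-homogeneous functions satisfying a concavity condition that involves a symmetric matrix $C$. They show that the integral increases along a heat flow, and most of the work goes into controlling the integrand at infinity. Gradient bounds are used to remove boundary terms on large spheres, and integrable majorants are constructed for the limits $t\to0$ and $t\to\infty$. Both steps depend on the monotonicity of $B$, on an integrability assumption, and on Gaussian decay of the $u_j$.

When $C$ is positive definite there is a quicker way to the inequality. One compares the flow with the heat semigroup generated by $C$ and lets the time go to infinity. For Young's function this is the method of Barthe and Huet \cite{BH}; see also \cite{BCLM}, and \cite{BB} for the role of supersolutions. For general $B$ the comparison is found in Ledoux \cite{Le}, Neeman \cite{Ne} and Ivanisvili--Volberg \cite{IV2}. But the theorem does not assume that $C$ is positive, so this semigroup is not available. For arbitrary symmetric $C$, the paper \cite{IV2} refers back to the argument of \cite{IV}.

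Our proof keeps the heat flow and the chain rule computation of \cite{IV}, and it borrows from the semigroup method the classical pairing with a backward heat kernel. We add two observations. First, the Gaussians with matrices $S+tC$ solve the heat equation of $C$ whatever its signature, as long as $S$ is large. Second, if the center of the Gaussian is left free and integrated out \emph{after} the limit in time, then the integrand only has to be bounded. This gives the full theorem, with its cases of equality, from one lemma. In Section~\ref{find} the same lemma gives the results of \cite{IV} on the form of $B$.

\subsection{The sharp estimate for a Bellman function}
Write $A$ for the $k\times n$ matrix with columns $a_1,\dots,a_n$, $A^*$ for its transpose, and $\bullet$ for the entrywise product of matrices. Let $\R^n_+=[0,\infty)^n$. The assumptions on $B$, labeled as in \cite{IV}, are the following.
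\begin{itemize}
\item[L1.] $B$ is continuous on $\R^n_+$ and $C^2$ in its interior.
\item[L2.] $B$ is homogeneous of degree $k$.
\item[L3.] For some symmetric $k\times k$ matrix $C=\{c_{i\ell}\}$, all the numbers $\sigma_j:=\La Ca_j,a_j\Ra$ are positive and $A^*CA\bullet\Hess B\le0$ in $\mathrm{int}(\R^n_+)$.
\item[L4.] $B\ge0$ and $B\not\equiv0$.
\end{itemize}
We assume L1--L4 throughout and fix such a matrix $C$. The paper \cite{IV} has a fifth assumption, L5, which says that $B(e^{-\La a_1,x\Ra^2},\dots,e^{-\La a_n,x\Ra^2})$ is integrable over $\R^k$. We do not use it.

Let $u_j:\R\to[0,\infty)$ be bounded measurable functions with $m_j:=\int_\R u_j\in(0,\infty)$. Put $u_j(y,0)=u_j(y)$ and, for $t>0$,
\[
u_j(y,t)=\frac1{\sqrt t}\int_\R g_j\Big(\frac{y-s}{\sqrt t}\Big)u_j(s)\,ds,
\qquad\text{where}\quad g_j(y)=\frac{e^{-y^2/\sigma_j}}{\sqrt{\pi\sigma_j}} .
\]
For $t>0$ these functions are smooth and positive, and $\partial_tu_j=\frac14\sigma_ju_j''$, where a prime means $\partial/\partial y$. This is the flow of \cite{IV} with time rescaled by a factor of $4$, which affects none of the statements. Let $\s u(x,t)$ and $\s u'(x,t)$ be the vectors with entries $u_j(\La a_j,x\Ra,t)$ and $u_j'(\La a_j,x\Ra,t)$, and set
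\begin{gather*}
F(x,t)=B(\s u(x,t)),\qquad
G(x)=B\big(m_1g_1(\La a_1,x\Ra),\dots,m_ng_n(\La a_n,x\Ra)\big),\\
Q(x,t)=-\tfrac14\big\La (A^*CA\bullet\Hess B(\s u))\,\s u',\s u'\big\Ra,\qquad
L=\frac14\sum_{i,\ell=1}^kc_{i\ell}\frac{\partial^2}{\partial x_i\partial x_\ell}.
\end{gather*}
By L1, L3 and L4, the functions $F$ and $G$ are bounded and nonnegative, and $Q$ is continuous and nonnegative for $t>0$.

\begin{lemma}[\cite{IV}]\label{chain}
For $t>0$ we have $(\partial_t-L)F=Q$.
\end{lemma}

\begin{proof}
The entries $U_j$ of $\s u$ satisfy $\nabla U_j=u_j'a_j$ and $LU_j=\frac14\sigma_ju_j''=\partial_tU_j$. In the chain rule the terms with first derivatives of $B$ therefore cancel. What remains is $-\frac14\sum_{i,j}B_{y_iy_j}(\s u)\La Ca_i,a_j\Ra u_i'u_j'=Q$.
\end{proof}

For a positive definite $k\times k$ matrix $S$, consider the probability density
\[
p_S(x)=\frac{e^{-\La S^{-1}x,x\Ra}}{\sqrt{\det(\pi S)}},\qquad\text{with Fourier transform}\quad \widehat{p_S}(\xi)=e^{-\La S\xi,\xi\Ra/4}.
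\]
The second formula shows that $\partial_tp_{S+tC}=Lp_{S+tC}$ as long as $S+tC>0$. No sign condition on $C$ is involved. Finally, define two numbers in $[0,\infty]$:
\[
J=\int_{\R^k}F(x,0)\,dx,\qquad R=\int_0^\infty\!\!\int_{\R^k}Q\,dx\,dt .
\]

\begin{lemma}\label{key}
If $S>0$ and $S+C>0$, then
\begin{equation}\label{pointwise}
(J+R)\,p_{S+C}(z)\le (p_S*G)(z)\qquad\text{for all } z\in\R^k .
\end{equation}
In particular $J<\infty$. If $Q\equiv0$, then \eqref{pointwise} is an equality.
\end{lemma}

\begin{proof}
Fix $z$. For $0\le t\le T$ put
\[
\phi_T(x,t)=p_{S+(1-t/T)C}\big(z-x/\sqrt T\big).
\]
All matrices between $S$ and $S+C$ are positive definite, so $\phi_T$ is well defined and $(\partial_t+L)\phi_T=0$. Multiplying Lemma~\ref{chain} by $\phi_T$ and integrating by parts, we get
\begin{equation}\label{green}
\int_{\R^k}F(x,0)\phi_T(x,0)\,dx+\int_0^T\!\!\int_{\R^k}Q\,\phi_T\,dx\,dt=\int_{\R^k}F(x,T)\phi_T(x,T)\,dx .
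\end{equation}
To justify this, integrate first over $\varepsilon\le t\le T$ against $\psi=\eta(x/r)\phi_T$, where $\eta\in C_c^\infty(\R^k)$ is radially nonincreasing and $\eta(0)=1$. The extra term $\iint F\,(\partial_t+L)\psi$ is $O(1/r)$, because $F$ is bounded and $\phi_T,\nabla\phi_T$ are integrable. Let $r\to\infty$ and then $\varepsilon\to0$. The term with $Q$ converges monotonically. The other two converge because $F$ is bounded, $\phi_T$ is Gaussian, and $F(x,\varepsilon)\to F(x,0)$ for almost every $x$ (note that $a_j\ne0$).

Now let $T\to\infty$. By the substitution $x\mapsto\sqrt T\,x$ and L2, the right side of \eqref{green} equals
\[
\int_{\R^k}B\big(\sqrt T\,\s u(\sqrt T\,x,T)\big)\,p_S(z-x)\,dx .
\]
The functions
\[
\sqrt T\,u_j(\sqrt T\,y,T)=\int_\R g_j\big(y-s/\sqrt T\big)u_j(s)\,ds
\]
are at most $m_jg_j(0)$ and tend to $m_jg_j(y)$. So the right side tends to $(p_S*G)(z)$ by bounded convergence. On the left side, $\phi_T(x,t)\to p_{S+C}(z)$ for each fixed $(x,t)$, and Fatou's lemma gives \eqref{pointwise}.

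Since $G$ is bounded, it follows that $J<\infty$. If $Q\equiv0$, only the first term on the left of \eqref{green} is present. It tends to $Jp_{S+C}(z)$, because $\phi_T(x,0)\le p_{S+C}(0)$.
\end{proof}

Integrating in $z$ now gives the theorem of Ivanisvili and Volberg.

\begin{theorem}\label{main}
Assume L1--L4, and let $u_1,\dots,u_n$ be nonnegative bounded functions with $0<\int_\R u_j<\infty$. Then
\begin{multline}\label{mainin}
\int_{\R^k}B\big(u_1(\La a_1,x\Ra),\dots,u_n(\La a_n,x\Ra)\big)\,dx\\
\le\int_{\R^k}B\Bigg(\frac{e^{-\frac{\La a_1,x\Ra^2}{\La Ca_1,a_1\Ra}}}{\sqrt{\pi\La Ca_1,a_1\Ra}}\int_\R u_1,\ \dots,\
\frac{e^{-\frac{\La a_n,x\Ra^2}{\La Ca_n,a_n\Ra}}}{\sqrt{\pi\La Ca_n,a_n\Ra}}\int_\R u_n\Bigg)dx<\infty .
\end{multline}
The two integrals are equal exactly when
\begin{equation}\label{eqcase}
\big(A^*CA\bullet\Hess B(\s u(x,t))\big)\,\s u'(x,t)=0\qquad\text{for all } x\in\R^k,\ t>0 .
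\end{equation}
\end{theorem}

\begin{proof}
The two integrals are $J$ and $\int G$. Take $S=\lambda I$ with $\lambda>\|C\|$ and integrate \eqref{pointwise} in $z$. We obtain $J+R\le\int G$, and $J=\int G$ if $Q\equiv0$. Conversely, $J=\int G$ forces $R=0$, since $J<\infty$, and then $Q\equiv0$ by continuity. The matrix in \eqref{eqcase} is semidefinite, so $Q\equiv0$ is the same as \eqref{eqcase}. Lastly, $\int G$ is the value of $J$ for the data $m_jg_j$, so it is finite.
\end{proof}

\begin{remark}
The data $u_j=m_jg_j$ give equality, so the estimate is sharp for all prescribed masses $m_j$. In \cite{IV} the theorem is stated under L5 and for $u_j(y)\le be^{-\delta y^2}$; both restrictions have been removed. Taking $u_j(y)=e^{-y^2}$ in \eqref{mainin} shows that L5 follows from L1--L4.
\end{remark}

\section{Finding the Bellman function}\label{find}

The proof of Theorem~\ref{main} is complete and does not depend on this section. Here we apply Lemma~\ref{key} to Gaussian data. The idea of extracting information on $B$ from the Gaussian case of equality comes from \cite{IV}, where it leads to the second order equation \eqref{second} below. The pointwise form of Lemma~\ref{key} gives an identity for $B$ itself.

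\begin{theorem}\label{identity}
The matrix $C$ is positive definite, and for all $\s y\in\mathrm{int}(\R^n_+)$ and $x\in\R^k$,
\begin{equation}\label{functional}
B\big(y_1e^{-\La a_1,x\Ra^2/\sigma_1},\dots,y_ne^{-\La a_n,x\Ra^2/\sigma_n}\big)=B(\s y)\,e^{-\La C^{-1}x,x\Ra}.
\end{equation}
Consequently, the upper bound in \eqref{mainin} equals
\[
\sqrt{\det C}\;B\Big(\frac1{\sqrt{\sigma_1}}\int_\R u_1,\dots,\frac1{\sqrt{\sigma_n}}\int_\R u_n\Big).
\]
\end{theorem}

\begin{proof}
Take $u_j(s)=y_je^{-s^2/\sigma_j}$. Then $F(\cdot,0)=G$, and this function is the left side of \eqref{functional}. Thus \eqref{mainin} is an equality, $Q\equiv0$, and Lemma~\ref{key} gives $p_S*G=Jp_{S+C}$. Passing to Fourier transforms, we find
\[
\widehat G(\xi)=Je^{-\La C\xi,\xi\Ra/4}.
\]
By L1 and L4 we may choose $\s y$ with $G(0)=B(\s y)>0$. For this choice $J>0$, and the Riemann--Lebesgue lemma forces $C>0$. Hence $G=Jp_C$ for every $\s y$, which implies \eqref{functional}. To evaluate the bound, integrate \eqref{functional} with $y_j=m_j/\sqrt{\pi\sigma_j}$ and use L2.
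\end{proof}

Let $D(\s y)$ be the diagonal matrix with entries $y_j/\sigma_j$. The second equation below is \cite[Theorem 2]{IV}.

\begin{corollary}\label{pde}
The matrix $A$ has rank $k$, and in $\mathrm{int}(\R^n_+)$ we have
\begin{gather}
\sum_{j=1}^n\frac{y_jB_{y_j}(\s y)}{\sigma_j}\,a_ja_j^*=B(\s y)\,C^{-1},\label{first}\\
AD(\s y)\,[A^*CA\bullet\Hess B(\s y)]=0.\label{second}
\end{gather}
\end{corollary}

\begin{proof}
Comparing the terms of second order in \eqref{functional} at $x=0$ gives \eqref{first}. At a point where $B>0$ the right side of \eqref{first} is invertible, so the $a_j$ span $\R^k$. Differentiate \eqref{first} in $y_\ell$ and apply the result to the vector $Ca_\ell$. The term $B_{y_\ell}a_\ell$ appears on both sides and cancels. This leaves
$\sum_j\frac{y_j}{\sigma_j}\La Ca_\ell,a_j\Ra B_{y_jy_\ell}\,a_j=0$, which is the $\ell$th column of \eqref{second}.
\end{proof}

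\begin{corollary}\label{unique}
If the matrices $a_1a_1^*,\dots,a_na_n^*$ are linearly independent, then $B(\s y)=My_1^{\alpha_1}\cdots y_n^{\alpha_n}$ with $M>0$, $0\le\alpha_j\le1$ and $\sum\alpha_j=k$.
\end{corollary}

\begin{proof}
At a point where $B>0$, equation \eqref{first} gives numbers $\alpha_j$ with $\sum\alpha_ja_ja_j^*/\sigma_j=C^{-1}$. By independence, \eqref{first} then says that $y_jB_{y_j}=\alpha_jB$ throughout $\mathrm{int}(\R^n_+)$. So $B/\prod y_j^{\alpha_j}$ is constant. The diagonal entries in L3 give $\alpha_j(\alpha_j-1)\le0$, and L2 gives $\sum\alpha_j=k$.
\end{proof}

The three cases studied in \cite{IV} are now short.

\subsection{Case $k=1$. Concave functions}
Here $C$ is a positive number and $a_j\ne0$, so L3 is ordinary concavity. By Theorem~\ref{identity}, the estimate \eqref{mainin} is Jensen's inequality, with upper bound $B(m_1/|a_1|,\dots,m_n/|a_n|)$.

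\subsection{Case $k=n$. The product}
The $a_j$ form a basis, so Corollary~\ref{unique} applies. The $n$ exponents are at most $1$ and add up to $n$. Hence $B(\s y)=My_1\cdots y_n$.

\subsection{Case $k=n-1$. Young's function and one other family}

\begin{theorem}\label{codim}
Let $k=n-1$. Then either $B(\s y)=My_1^{\alpha_1}\cdots y_n^{\alpha_n}$ as in Corollary~\ref{unique}, or, after renumbering, $a_1$ is parallel to $a_2$ and
\begin{equation}\label{other}
B(\s y)=\varphi(y_1,y_2)\,y_3\cdots y_n,
\end{equation}
where $\varphi$ is concave and homogeneous of degree $1$.
\end{theorem}

\begin{proof}
If Corollary~\ref{unique} does not apply, then $A\Lambda A^*=0$ for some nonzero $\Lambda=\mathrm{diag}\{\lambda_j\}$. The kernel of $A$ is a line, so $\Lambda A^*$ has rank at most $1$, and its rows $\lambda_ja_j^*$ are proportional. Since $\sum\lambda_ja_ja_j^*=0$ and no $a_j$ vanishes, at least two of the $\lambda_j$ are nonzero. We may therefore assume that $a_1=\kappa a_2$ with $\kappa\ne0$. Then $a_2,\dots,a_n$ is a basis of $\R^k$.

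For $\ell\ge3$, choose $\xi$ with $\La a_j,\xi\Ra=\delta_{j\ell}$ for all $j$. Apply \eqref{first} to $\xi$ and take the scalar product with $Ca_\ell$. The result is $y_\ell B_{y_\ell}=B$, which proves \eqref{other}. By L2, $\varphi$ has degree $1$. It is concave because the upper left $2\times2$ block in L3 is a positive multiple of $\mathrm{diag}\{\kappa,1\}\,(\Hess\varphi)\,\mathrm{diag}\{\kappa,1\}$.
\end{proof}

\begin{remark}
Suppose that $n\ge3$ and that no $B_{y_jy_j}$ vanishes identically. Then \eqref{other} is excluded, so $B$ is Young's function with $0<\alpha_j<1$. This contains the uniqueness theorem \cite[Theorem 3]{IV}, where all second derivatives of $B$ are assumed nonzero. The restriction $n\ge3$ is tacit there, and it is needed, as $B=y_1y_2/(y_1+y_2)$ shows. For $n=3$, the functions \eqref{other} are the examples of F.~Nazarov presented in \cite{IV}. Theorem~\ref{codim} says that there are no other exceptions.
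\end{remark}

\end{document}
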